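\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{dfn}[theorem]{Definition}
\newtheorem*{theorem8}{Theorem 8}
\newtheorem*{theorem9}{Theorem 9}
\newtheorem*{theorem11}{Theorem 11}

\newcommand{\ns}{\varnothing}
\newcommand{\seq}[1]{\langle #1\rangle}
\newcommand{\dist}{\operatorname{dist}}

\begin{document}

\title[Shadowing, SFTs and closed relations]{Shadowing and shifts of finite type by way of closed relations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Good and Meddaugh proved that a map of a compact, totally disconnected Hausdorff space has shadowing exactly when it is conjugate to the inverse limit of a Mittag-Leffler system of shifts of finite type. We give a short, self-contained proof, in which the inverse limit representation is just the statement that the graph of the map is closed. The same lemma, applied to another closed relation, yields the corresponding characterization of compact metric systems, which was completed by Peng. We also show by an example on the Cantor set that, in the first theorem, the bonding maps cannot be required to be surjective.
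\end{abstract}

\maketitle

\section{Introduction}

A shift of finite type is a space of symbol sequences in which membership can be tested through a window of bounded length. Such spaces have long served as models for hyperbolic dynamics, notably in the work of Bowen \cite{bowen}. Shadowing is also a passage from local to global: it asks that a sequence which nearly obeys a map at each step should stay near one true orbit for all time. Walters \cite{walters} showed that for shift spaces the two conditions coincide.

Good and Meddaugh \cite{GMpre,GM} extended this to all compact, totally disconnected systems. Our purpose is to give a simpler proof of their theorem and of its two companions.

\begin{theorem8}
A map $f$ of a compact, totally disconnected Hausdorff space $X$ has shadowing if and only if $(f,X)$ is conjugate to the inverse limit of a Mittag-Leffler system of shifts of finite type.
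\end{theorem8}

\begin{theorem9}
A map $f$ of a compact, totally disconnected metric space $X$ has shadowing if and only if $(f,X)$ is conjugate to the inverse limit of a Mittag-Leffler sequence of shifts of finite type.
\end{theorem9}

Following \cite{GMpre}, a factor map $\phi:Y\to X$ between compact metric systems \emph{almost lifts pseudo-orbits} if, given $\epsilon,\eta>0$, there is $\delta>0$ with the following property: each $\delta$-pseudo-orbit $\seq{x_i}$ in $X$ admits an $\eta$-pseudo-orbit $\seq{y_i}$ in $Y$ with $d(\phi(y_i),x_i)<\epsilon$ for all $i$.

\begin{theorem11}
A map $f$ of a compact metric space $X$ has shadowing if and only if $(f,X)$ is a factor, by a map which almost lifts pseudo-orbits, of the inverse limit of a sequence of shifts of finite type with surjective bonding maps. The same holds with the Mittag-Leffler condition in place of surjectivity.
\end{theorem11}

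These correspond to Theorems 17, 18 and 28 in the introduction of the preprint \cite{GMpre}. The preprint defines inverse systems to have surjective bonding maps, although those it constructs need not have them, and the published version \cite{GM} uses the Mittag-Leffler condition instead. Some such change is unavoidable. Theorem \ref{Example}, which appears to be new, shows that Theorems \ref{Main} and \ref{Sequence} are false if surjectivity is required. In the general metric case, \cite{GM} retains the `if' direction of Theorem \ref{Metric}, and the other direction was established by Peng \cite[Theorem A]{peng}.

The proof of Theorem \ref{Main} in \cite{GM}, like that of its ultrametric extension in \cite{DGS}, compares an inverse limit of orbit spaces with one of pseudo-orbit spaces. The simplest earlier proof known to us is Peng's \cite[Section 2]{peng}, which needs only the second limit. It maps $X$ into that limit by itineraries and checks injectivity. For surjectivity it recovers a sequence of points from filtered intersections of cells, and then shows that this sequence is an orbit. Two lemmas relating the orbit and pseudo-orbit spaces give the Mittag-Leffler condition. The converse rests on Walters' theorem and on the preservation theorem \cite[Theorem 8]{GM}.

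We begin instead with a closed relation on a product of finite sets. A closed set is determined by its finite projections, so the space of walks of the relation already \emph{is} an inverse limit of shifts of finite type (Lemma \ref{Closed}). When the relation is the graph of $f$, the walks are the orbits. Thus the construction and verification of the conjugacy disappear, and the Mittag-Leffler condition is the definition of shadowing read in coordinates. The converse is a single diagonal argument, carried out in the limit itself. The same lemma supplies the inverse limit in Theorem \ref{Metric}, where arbitrary partitions into small sets take the place of the nets of \cite{peng} and of the uniform continuity estimates which govern their size. No theorem of dynamics is quoted in the proofs.

Several ingredients are borrowed. The diagonal argument is Walters', and the way it is combined with the Mittag-Leffler condition comes from \cite{GM}. The shifts which appear in Theorem \ref{Main} are pseudo-orbit spaces in the sense of \cite{GM}, and Peng observed that their limit is $X$ with or without shadowing. Describing Cantor dynamics by finite graphs is familiar from \cite{AGW,shimomura}, and Yin \cite{yin} has extended the theorem of Good and Meddaugh to set-valued maps. In the metric case, the idea of recording approximations at all scales, with consecutive ones close, is Peng's; we express it through a variant of the Cauchy names of computable analysis \cite{weihrauch}.

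\medskip

Section \ref{prelim} fixes definitions. Section \ref{limits} contains the two facts about inverse limits that we need. Theorems \ref{Main} and \ref{Sequence} are proved in Section \ref{totdisc}, and Theorem \ref{Metric} in Section \ref{metric}. Section \ref{surj}, on which these proofs do not depend, gives the example.

\section{Definitions and Preliminaries}\label{prelim}

Maps are continuous and $\omega=\{0,1,2,\dots\}$. A \emph{system} $(f,X)$ is a map $f$ of a nonempty compact Hausdorff space $X$ to itself. A \emph{factor map} is a surjective map which commutes with the dynamics, and a \emph{conjugacy} is a bijective factor map.

\begin{dfn}
Let $\mathcal U$ be a finite open cover of $X$, and call two points \emph{$\mathcal U$-close} if some member of $\mathcal U$ contains both. A sequence $\seq{x_i}_{i\in\omega}$ is a \emph{$\mathcal U$-pseudo-orbit} if $f(x_i)$ and $x_{i+1}$ are $\mathcal U$-close for all $i$. It is \emph{$\mathcal U$-shadowed} by $z$ if $f^i(z)$ and $x_i$ are $\mathcal U$-close for all $i$. The map $f$ has \emph{shadowing} if to each $\mathcal U$ there corresponds a finite open cover $\mathcal V$ all of whose pseudo-orbits are $\mathcal U$-shadowed.
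\end{dfn}

In a metric space, $\delta$-pseudo-orbits and $\epsilon$-shadowing are defined likewise, using distances less than $\delta$ and $\epsilon$. By the Lebesgue number lemma, the two resulting notions of shadowing agree on compact metric spaces.

For any space $A$, the shift $\sigma:A^\omega\to A^\omega$ deletes the first term. If $A$ is finite and discrete, the sequences which avoid a given finite list of words form a \emph{shift of finite type}, with dynamics $\sigma$.

\begin{dfn}
An \emph{inverse system} consists of systems $(f_\lambda,X_\lambda)$, indexed by a directed set, and \emph{bonding maps} $g^\mu_\lambda:X_\mu\to X_\lambda$ for $\lambda\le\mu$. These commute with the dynamics and satisfy $g^\lambda_\lambda=\mathrm{id}$ and $g^\nu_\lambda=g^\mu_\lambda\circ g^\nu_\mu$. The \emph{inverse limit} is the compact space
\[X=\Big\{\seq{x_\lambda}\in\prod X_\lambda: x_\lambda=g^\mu_\lambda(x_\mu)\text{ whenever }\lambda\le\mu\Big\},\]
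with coordinatewise dynamics and projections $\pi_\lambda:X\to X_\lambda$. The system is \emph{Mittag-Leffler} if for each $\lambda$ there is $\mu\ge\lambda$ such that $g^\nu_\lambda(X_\nu)=g^\mu_\lambda(X_\mu)$ for all $\nu\ge\mu$.
\end{dfn}

Systems with surjective bonding maps are Mittag-Leffler. We use two standard facts about the limit $X$. First, each open cover of $X$ is refined by the preimage of a finite open cover of some $X_\lambda$. Indeed, the sets $\pi_\lambda^{-1}(O)$ with $O$ open form a base; take a finite refinement by such sets, pass to a common index $\lambda$, and adjoin $X_\lambda\setminus\pi_\lambda(X)$. The second fact is the following.

\begin{lemma}\label{ML}
An inverse system with limit $X$ satisfies $\pi_\lambda(X)=\bigcap_{\mu\ge\lambda}g^\mu_\lambda(X_\mu)$. Hence it is Mittag-Leffler if and only if for each $\lambda$ there is $\mu\ge\lambda$ with $g^\mu_\lambda(X_\mu)\subseteq\pi_\lambda(X)$.
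\end{lemma}

\begin{proof}
If $y$ is in the intersection, then the compact sets
\[\Big\{x\in\prod X_\nu: x_\lambda=y\text{ and }x_\nu=g^\mu_\nu(x_\mu)\text{ for all }\nu\le\mu\Big\},\qquad\mu\ge\lambda,\]
are nonempty and decrease with $\mu$. A common point lies in $X$ and projects to $y$. The other inclusion is clear. Finally, the decreasing family $g^\mu_\lambda(X_\mu)$ is eventually constant exactly when one of its members equals its intersection.
\end{proof}

\section{Inverse Limits of Shifts of Finite Type}\label{limits}

We first show that Mittag-Leffler limits have shadowing. The shadowing point is found by reading off the initial symbols of a pseudo-orbit.

\begin{theorem}\label{Diagonal}
The inverse limit $(f,X)$ of a Mittag-Leffler system of shifts of finite type has shadowing.
\end{theorem}

\begin{proof}
Given $\mathcal U$, take $\lambda$ and a finite open cover $\mathcal U'$ of $X_\lambda$ whose preimage refines $\mathcal U$. Take $\mu$ as in Lemma \ref{ML} and put $g=g^\mu_\lambda$. Choose $N\geq1$ so large that the forbidden words of $X_\mu$ have length at most $N$, and that points of $X_\mu$ with the same first $N$ symbols have $\mathcal U'$-close images under $g$. Let $\mathcal V$ be the clopen partition of $X$ according to the first $N$ symbols of $\pi_\mu(x)$.

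Let $\seq{x_i}$ be a $\mathcal V$-pseudo-orbit and put $y_i=\pi_\mu(x_i)$, so that $y_i(k+1)=y_{i+1}(k)$ for $k<N$. Define $w(i)=y_i(0)$. Then $\sigma^i(w)$ and $y_i$ have the same first $N$ symbols for every $i$. In particular $w\in X_\mu$, so there is $z\in X$ with $\pi_\lambda(z)=g(w)$. The points $\pi_\lambda(f^i(z))=g(\sigma^i(w))$ and $\pi_\lambda(x_i)=g(y_i)$ are $\mathcal U'$-close, so $z$ $\mathcal U$-shadows $\seq{x_i}$.
\end{proof}

\begin{remark}\label{Markov}
If the bonding maps are surjective, so are the projections, and we may take $\mu=\lambda$ above. Then $\mathcal V$ refines $\mathcal U$ and, since $\pi_\mu(z)=w$, every $\mathcal V$-pseudo-orbit is $\mathcal V$-shadowed.
\end{remark}

We turn to the source of our inverse limits.

\begin{dfn}
For a relation $R\subseteq A\times A$, the space of \emph{walks} in $R$ is
\[W(R)=\{\seq{a_i}\in A^\omega:(a_i,a_{i+1})\in R\text{ for all }i\},\]
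with dynamics $\sigma$. If $A=\prod_{j\in I}A_j$ and $F\subseteq I$, write $a|F$ for the restriction of $a\in A$ to $F$, and put $R|F=\{(a|F,b|F):(a,b)\in R\}$.
\end{dfn}

The walks in a relation on a finite set form a shift of finite type, whose forbidden words have length two.

\begin{lemma}\label{Closed}
Let $R$ be a closed relation on a product $A=\prod_{j\in I}A_j$ of finite discrete spaces, with $W(R)\ne\ns$. Then $W(R)$ is the inverse limit of the shifts of finite type $W(R|F)$, for finite $F\subseteq I$, with bonding maps and projections given by restriction. If $I=\omega$, the sets $F=\{0,\dots,n\}$ suffice.
\end{lemma}

\begin{proof}
A sequence $\seq{a_i}$ in $A$ is the same thing as a compatible family of restrictions $\seq{a_i|F}$, and this identification respects the topology and the shift. The family lies in the inverse limit exactly when each pair $(a_i,a_{i+1})$ agrees on every $F$ with some member of $R$. This says that $(a_i,a_{i+1})\in\overline R=R$.
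\end{proof}

\section{Shadowing in Totally Disconnected Spaces}\label{totdisc}

The clopen subsets of a compact, totally disconnected Hausdorff space $X$ separate points \cite[Section 6.2]{engelking}. Their characteristic functions therefore embed $X$ in a cube $\{0,1\}^I$, and we regard $X$ as a subset of this cube. For finite $F\subseteq I$, let $\mathcal U_F$ be the clopen partition of $X$ according to $x|F$. By compactness, each open cover of $X$ is refined by some $\mathcal U_F$.

\begin{theorem}\label{Main}
A map $f$ of a compact, totally disconnected Hausdorff space $X$ has shadowing if and only if $(f,X)$ is conjugate to the inverse limit of a Mittag-Leffler system of shifts of finite type.
\end{theorem}

\begin{proof}
Shadowing is invariant under conjugacy, so Theorem \ref{Diagonal} gives one direction. For the other, let $R=\{(x,f(x)):x\in X\}$, which is compact and hence closed. Its walks are the orbits of $f$, so $(f,X)$ is conjugate to $(\sigma,W(R))$. By Lemma \ref{Closed}, this is the inverse limit of the shifts $W(R|F)$.

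Given $F$, use shadowing to choose a finite $G\supseteq F$ such that every $\mathcal U_G$-pseudo-orbit is $\mathcal U_F$-shadowed. If $\seq{u_i}\in W(R|G)$, there are $x_i\in X$ with $x_i|G=u_i$ and $f(x_i)|G=u_{i+1}$. They form a $\mathcal U_G$-pseudo-orbit, so some $z\in X$ satisfies $f^i(z)|F=u_i|F$ for all $i$. Thus the image of $W(R|G)$ in $W(R|F)$ lies in $\pi_F(W(R))$, and Lemma \ref{ML} applies.
\end{proof}

A compact metric space has only countably many clopen subsets. In that case we may take $I=\omega$ and use only initial segments $F$ and $G$, which proves the following.

\begin{theorem}\label{Sequence}
A map $f$ of a compact, totally disconnected metric space $X$ has shadowing if and only if $(f,X)$ is conjugate to the inverse limit of a Mittag-Leffler sequence of shifts of finite type.
\end{theorem}

\section{Shadowing in General Metric Systems}\label{metric}

A compact metric space need not embed in a product of finite sets, but its points can be named by elements of one. We apply Lemma \ref{Closed} to a relation between names.

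\begin{theorem}\label{Extension}
If a map $f$ of a compact metric space $X$ has shadowing, then $(f,X)$ is a factor of the inverse limit of a sequence of shifts of finite type with surjective bonding maps.
\end{theorem}

\begin{proof}
Choose $0<\delta_n\le2^{-n}$ so that every $\delta_n$-pseudo-orbit is $2^{-n}$-shadowed. Let $A_n$ be any finite partition of $X$ into nonempty sets of diameter less than $\delta_n$, and write $[x]_n$ for the cell containing $x$. Call $a\in\prod A_n$ a \emph{name} if $\dist(a(n),a(n+1))\le2^{-n}$ for all $n$, where $\dist$ is the infimum of the distances between points of the two sets. Put
\[R=\{(a,b): a,b\text{ are names and }f(a(n))\cap b(n)\ne\ns\text{ for all }n\}.\]
Each condition involves finitely many coordinates, so $R$ is closed.

If $a$ is a name and $x_n\in a(n)$, then $d(x_n,x_{n+1})\le3\cdot2^{-n}$. Hence $\seq{x_n}$ has a limit $p(a)$, which is independent of the choices and lies within $6\cdot2^{-n}$ of every point of $a(n)$. In particular $p$ is continuous. If $(a,b)\in R$, we can choose $x_n$ with $f(x_n)\in b(n)$, so $f(p(a))=p(b)$. Thus $\phi\seq{a_i}=p(a_0)$ defines a map $\phi:W(R)\to X$ with $\phi\circ\sigma=f\circ\phi$. It is onto, because the walk given by $a_i(n)=[f^i(z)]_n$ is sent to $z$.

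By Lemma \ref{Closed}, $W(R)$ is the inverse limit of the shifts $W(R|\{0,\dots,n\})$. Let $\seq{u_i}$ be a walk in $R|\{0,\dots,n\}$, and pick $x_i\in u_i(n)$ with $f(x_i)\in u_{i+1}(n)$. These points form a $\delta_n$-pseudo-orbit, which is $2^{-n}$-shadowed by some $z$. Then
\[a_i=\big(u_i(0),\dots,u_i(n),[f^i(z)]_{n+1},[f^i(z)]_{n+2},\dots\big)\]
is a name, since $d(x_i,f^i(z))<2^{-n}$, and $\seq{a_i}$ is a walk in $R$ which restricts to $\seq{u_i}$. So the projections are surjective, and therefore so are the bonding maps.
\end{proof}

The remaining step is the argument of Good and Meddaugh, which we include for completeness.

\begin{theorem}\label{Metric}
A map $f$ of a compact metric space $X$ has shadowing if and only if $(f,X)$ is a factor, by a map which almost lifts pseudo-orbits, of the inverse limit of a sequence of shifts of finite type with surjective bonding maps. The same holds with the Mittag-Leffler condition in place of surjectivity.
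\end{theorem}

\begin{proof}
If $f$ has shadowing, take $\phi$ from Theorem \ref{Extension}. Given $\epsilon$, every sufficiently fine pseudo-orbit in $X$ is $\epsilon$-shadowed by a point $\phi(y)$. The orbit of $y$ is the required $\eta$-pseudo-orbit, whatever $\eta$ may be.

Conversely, let $\phi:Y\to X$ almost lift pseudo-orbits, where $Y$ is the limit of a Mittag-Leffler sequence of shifts of finite type, and let $\epsilon>0$. Choose $\gamma>0$ so that $d(y,y')<\gamma$ implies $d(\phi(y),\phi(y'))<\epsilon/2$. By Theorem \ref{Diagonal}, there is $\eta>0$ such that $\eta$-pseudo-orbits in $Y$ are $\gamma$-shadowed. Every sufficiently fine pseudo-orbit $\seq{x_i}$ in $X$ admits an $\eta$-pseudo-orbit $\seq{y_i}$ with $d(\phi(y_i),x_i)<\epsilon/2$. If $y$ $\gamma$-shadows $\seq{y_i}$, then $\phi(y)$ $\epsilon$-shadows $\seq{x_i}$.
\end{proof}

\section{Bonding Maps which Cannot Be Made Surjective}\label{surj}

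The first paragraph of the proof of Theorem \ref{Main} represents every totally disconnected system as an inverse limit of shifts of finite type, so the Mittag-Leffler condition cannot be dropped. We now show that it cannot be strengthened to surjectivity.

\begin{theorem}\label{Example}
There is a map of the Cantor set which has shadowing but is not conjugate to the inverse limit of any directed system of shifts of finite type with surjective bonding maps.
\end{theorem}

\begin{proof}
Let $V=\omega\cup\{a,b,c,d\}$ be the compact metrizable space in which the even integers converge to $b$, the odd integers converge to $c$, and all points other than $b$ and $c$ are isolated. Let $E$ be the closed relation on $V$ with the following edges:
\begin{enumerate}
\item a loop at every vertex;
\item $a\to b\to c\to d$;
\item $0\to1\leftarrow2\to3\leftarrow4\to\cdots$.
\end{enumerate}
Let $C$ be the Cantor set, $X=W(E)\times C$ and $f=\sigma\times\mathrm{id}$. Then $X$ is compact, metrizable, totally disconnected and perfect, so it is a Cantor set.

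\smallskip
\emph{The map $f$ has shadowing.} Let $q_m$ send each integer $n\ge m$ to $b$ if $n$ is even and to $c$ if $n$ is odd, and fix the other vertices. Put $E_m=(q_m\times q_m)(E)$. The maps $q_m$ embed $V$ in a product of finite sets, and $q_k\circ q_m=q_k$ for $k\le m$. So, by Lemma \ref{Closed}, $W(E)$ is the inverse limit of the shifts $W(E_m)$ under the maps $q_m$.

The relation $E_{m+1}$ has just one edge which is not in $E$, namely $m\to c$ if $m$ is even and $b\to m$ if $m$ is odd. A walk which avoids this edge lies in $W(E)$. A walk which uses it stays in $\{m,c,d\}$ or in $\{a,b,m\}$ respectively, and $q_m$ takes it to a walk in $E$ which is fixed by $q_m$. Hence $q_m(W(E_{m+1}))\subseteq q_m(W(E))$, and $W(E)$ has shadowing by Lemma \ref{ML} and Theorem \ref{Diagonal}. So does $f$, since the second coordinate of a sufficiently fine pseudo-orbit remains in one cell of any prescribed clopen partition of $C$.

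\smallskip
\emph{There is no representation with surjective bonding maps.} Suppose there were. Partition $X$ according to which of the five clopen sets
\[\{a\},\quad\{d\},\quad\{0\},\quad\{2,4,\dots\}\cup\{b\},\quad\{1,3,\dots\}\cup\{c\}\]
contains the initial vertex. By Remark \ref{Markov}, some finer clopen partition $\mathcal V$ has all of its pseudo-orbits $\mathcal V$-shadowed.

Write $\bar v$ for the constant walk at $v$, so that $C_v=\{\bar v\}\times C$ consists of fixed points. If $u\to v$ is an edge and $t\in C$, there is a finite $\mathcal V$-pseudo-orbit from $(\bar u,t)$ to $(\bar v,t)$, because $(u^k\bar v,t)$ lies in the cell of $(\bar u,t)$ for large $k$. Let $L$ be the compact invariant set of points whose walk contains no integer. It contains every point whose walk visits $a$ or $d$, and every orbit in $L$ ends in $D=C_a\cup C_b\cup C_c\cup C_d$.

Call $n\in\omega$ \emph{good} if every cell of $\mathcal V$ which meets $C_n$ also meets $D$. By the choice of $\mathcal V$, such a cell then meets $C_b$ if $n$ is even and $C_c$ if $n$ is odd, and $0$ is not good. All large $n$ are good, since $C_n$ eventually lies in any neighbourhood of $C_b\cup C_c$. For a contradiction it is enough to show that if $n+1$ is good, so is $n$.

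Let $y=(\bar n,t)$ and $y'=(\overline{n+1},t)$, and let $P$ be the cell of $y$. If $n$ is odd, then $y'$ shares a cell with a point of $C_b$, so a finite $\mathcal V$-pseudo-orbit runs from $C_a$ through $C_b$ and $y'$ to $y$. If $n$ is even, then $y'$ shares a cell with a point of $C_c$, so one runs from $y$ through $y'$ and $C_c$ to $C_d$. In either case, for each $j$ there is a $\mathcal V$-pseudo-orbit which visits $C_a\cup C_d$ and rests at $y$ for $j$ consecutive steps. A point which $\mathcal V$-shadows it belongs to $L$. Hence the compact sets $L\cap\bigcap_{i<j}f^{-i}(P)$ are all nonempty, and some orbit in $L$ stays in $P$ forever. That orbit ends in $D$, so $P$ meets $D$. As $t$ was arbitrary, $n$ is good.
\end{proof}

\end{document}
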